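\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\operatorname{bt}}
\newcommand{\qn}{\operatorname{qn}}
\newcommand{\Bin}{\operatorname{Bin}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Book thickness and queue number at every edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest book thickness of a graph with $n$ vertices and $m$ edges is asymptotic to $n\sqrt{2m}/(n+\sqrt{2m})$ as $m\to\infty$, uniformly in $n$, and that the same is true of the queue number. The order of magnitude $\sqrt m$ goes back to Malitz. Random graphs turn out to be extremal: if $np/\log n\to\infty$, then both parameters of $G(n,p)$ are asymptotic to $n\sqrt p/(1+\sqrt p)$. In particular, almost every graph needs $(\sqrt2-1+o(1))n$ pages. The proofs reduce both parameters to longest chain problems in the adjacency matrix. As an application, we find the asymptotic chromatic number of a random circle graph.
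\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a simple graph with $n$ vertices and $m$ edges, and let its vertices be linearly ordered. Two edges $xy$ and $x'y'$ \emph{cross} if $x<x'<y<y'$, and they \emph{nest} if $x<x'<y'<y$. A \emph{page} is a set of edges no two of which cross, and a \emph{queue} is a set of edges no two of which nest. The \emph{book thickness} $\bt(G)$, also called the page number or stack number, is the least number of pages into which the edges can be partitioned, minimized over all orders of the vertices. The \emph{queue number} $\qn(G)$ is defined in the same way with queues. We ask how large these parameters can be for given $n$ and $m$, and how large they typically are.

The study of book thickness was taken up systematically by Bernhart and Kainen~\cite{BK}. They showed that $\bt(K_n)=\lceil n/2\rceil$ and that $\bt(G)\geq (m-n)/(n-3)$, for $n\geq4$. Heath and Rosenberg~\cite{HR} introduced queue layouts and showed that $\qn(K_n)=\lfloor n/2\rfloor$. Chung, Leighton and Rosenberg~\cite{CLR} gave upper bounds on $\bt(G)$ in terms of the maximum degree. Malitz~\cite{Malitz} then proved the fundamental estimate $\bt(G)=O(\sqrt m)$ by ordering the vertices at random, and showed that its order of magnitude is correct for some regular graphs as soon as the degree exceeds $\log n$. Balogh and Salazar~\cite{BS} simplified his proof and lowered the constant. They also showed that a random regular graph of fixed degree needs only $o(\sqrt m)$ pages. For queues, Dujmovi\'c and Wood~\cite{DW} obtained $\qn(G)<e\sqrt m$. These results determine the extremal values up to constant factors. To our knowledge, neither the extremal nor the typical value was known asymptotically, except when $G$ is almost complete. For instance, the bounds of Bernhart and Kainen place the book thickness of almost every graph between about $n/4$ and $n/2$.

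Interest in these layouts also comes from outside graph theory. They model multilayer circuit design and sorting with parallel stacks~\cite{CLR}, scheduling with queues~\cite{HR}, and pseudoknots in RNA~\cite{HS}. In the last setting the order of the vertices is given, and finding the least number of pages amounts to coloring a circle graph.

The purpose of this paper is to answer both questions to first order. The results are stated in Section~\ref{sec:main} and explained informally in Section~\ref{sec:heur}. Section~\ref{sec:layout} reduces the construction of layouts to estimates on longest chains, and Section~\ref{sec:chains} proves those estimates. The main results are proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} contains some explicit values and remarks on computation.

\subsection{Main result}\label{sec:main}

For $t\geq0$ set
\begin{equation}\label{eq:q}
q(t)=\frac{\sqrt t}{1+\sqrt t},\qquad\text{and let}\qquad
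\Lambda(n,m)=n\,q\Big(\frac{2m}{n^2}\Big)=\frac{n\sqrt{2m}}{n+\sqrt{2m}}.
\end{equation}
For $m\leq\binom n2$, let $\bt(n,m)$ and $\qn(n,m)$ be the maxima of $\bt(G)$ and $\qn(G)$ over all graphs with $n$ vertices and $m$ edges.

\begin{theorem}\label{thm:main}
As $m\to\infty$, uniformly in $n$,
\[
\bt(n,m)=(1+o(1))\,\Lambda(n,m)\qquad\text{and}\qquad \qn(n,m)=(1+o(1))\,\Lambda(n,m).
\]
\end{theorem}

At $m=\binom n2$ this recovers the value $n/2$ for complete graphs. When $m=o(n^2)$ it gives $\sqrt{2m}$, so the best asymptotic constant in the bounds of Malitz and of Dujmovi\'c and Wood is $\sqrt2$. The lower bound in Theorem~\ref{thm:main} comes from the binomial random graph $G(n,p)$. We say that an event holds \emph{with high probability} if its probability tends to $1$.

\begin{theorem}\label{thm:random}
Let $p=p(n)\in(0,1]$ satisfy $np/\log n\to\infty$. Then with high probability both $\bt(G(n,p))$ and $\qn(G(n,p))$ are equal to
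\[
(1+o(1))\,\frac{\sqrt p}{1+\sqrt p}\;n.
\]
If $m/(n\log n)\to\infty$, then almost every graph with $n$ vertices and $m$ edges has book thickness and queue number $(1+o(1))\Lambda(n,m)$.
\end{theorem}

Thus no graph needs asymptotically more pages, or more queues, than a random graph of the same positive density.

\subsection{Motivation}\label{sec:heur}

We first explain where the function $q$ comes from. Nothing in this subsection is used in the proofs. Place the vertices around a circle, and view an edge as a point $(x,y)$ whose coordinates are the positions of its ends. With a suitable choice of coordinates modulo $n$, all edges lie in the tilted square
\[
0\leq x+y<n,\qquad 0<y-x<n,
\]
and any two crossing edges are comparable in the coordinatewise order. Give each edge a rank, namely the length of the longest chain that ends there. Edges of equal rank then form a page.

Suppose that near $(x,y)$ the adjacency matrix resembles one with independent entries of mean $t(x,y)$. The law of large numbers of Sepp\"al\"ainen~\cite{Sep} suggests that the rank is approximated by a solution of the Hamilton-Jacobi equation
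\begin{equation}\label{eq:hj}
U_xU_y=t\,(1-U_x)(1-U_y).
\end{equation}
If $t\equiv p$, then $U=q(p)(x+y)$ is a solution, and it increases by $q(p)n$ across the tilted square. This is the number in Theorem~\ref{thm:random}.

The difficulty in Theorem~\ref{thm:main} is that the adjacency matrix of a general graph does not have independent entries, even after the vertices are shuffled. If $G$ is a union of $k$ equal cliques, then a chain between two arcs of the circle is a common subsequence of two random words on $k$ letters. Its maximal length is governed by the Chv\'atal--Sankoff constants~\cite{CS}, whose values are unknown. For sparse graphs we get around this with a comparison principle, which says that the dependence can only shorten chains once the vertices are Poissonized.

For dense graphs we do not use a uniformly random order. The regularity lemma replaces $G$ by a matrix of densities between a bounded number of classes. We divide the circle into sectors and cycle through the classes in each sector, at frequencies that differ greatly from one sector to another. Between two sectors, the coefficient $t$ in \eqref{eq:hj} then oscillates much faster in one variable than in the other, and we can average in one variable at a time. For fixed $U_x$, the value of $U_y$ determined by \eqref{eq:hj} is a concave function of $t$, and the same holds with $x$ and $y$ exchanged. Two applications of Jensen's inequality therefore show that the oscillation does no harm.

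\section{Layouts from longest chains}\label{sec:layout}

This section is deterministic. Its purpose is to show that a linear bound on chains between short arcs yields a layout of the whole graph, with no loss in the leading constant.

\subsection{Chains and arcs}

We write $(x,y)<(x',y')$ if $x<x'$ and $y<y'$. A \emph{chain} is a set that is totally ordered by this relation, and $\ell(P)$ is the largest size of a chain in a finite set $P\subset\R^2$. The points of $P$ at which the longest chain ending there has a given length are pairwise incomparable. Hence $P$ can be partitioned into $\ell(P)$ sets of pairwise incomparable points (Mirsky's theorem). A sequence of points is \emph{monotone} if its first coordinates strictly increase and its second coordinates either strictly increase or strictly decrease.

An \emph{arrangement} of $G$ is an injection of its vertices into $\Z_N=\{0,\dots,N-1\}$, whose elements we call \emph{slots}. It induces a linear order of the vertices. Note that crossing depends only on the cyclic order. An \emph{arc} is a set of cyclically consecutive slots, ordered in the cyclic direction. For disjoint arcs $I$ and $J$ we regard the edges between them as points of $I\times J$, and we let $\mu(I,J)$ be the largest length of a monotone sequence of such points. Clearly
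\begin{equation}\label{eq:trivial}
\mu(I,J)=\mu(J,I)\leq\min\{|I|,|J|\}.
\end{equation}
Two edges between $I$ and $J$ cross exactly when they are comparable, so these edges fit in $\mu(I,J)$ pages.

\begin{definition}
An arrangement is \emph{$(a,b,h)$-tame} if
\[
\mu(I,J)\leq a(|I|+|J|)+b
\]
for all disjoint arcs $I$ and $J$ with $|I|+|J|\leq 2h$.
\end{definition}

\subsection{The layout}

Sorting edges by the sum of their ends modulo $N$ is the classical way to embed a complete graph~\cite{BK}, and dyadic decompositions of the edge set appear in~\cite{Malitz}. We use the first for long edges and the second for short ones.

\begin{proposition}\label{prop:layout}
Let $0<a\leq1\leq b$ and $h=2^r\leq N/4$, where $r\geq0$ is an integer. For the order induced by an $(a,b,h)$-tame arrangement in $\Z_N$, the edges can be partitioned into at most
\begin{equation}\label{eq:layout}
aN+8ah+\frac{3bN}{h}+\min\{3h,\,(r+2)b\}
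\end{equation}
pages, and also into at most this many queues.
\end{proposition}

\begin{proof}
Append fewer than $2h$ empty slots, so that the number $N'$ of slots is a multiple of $2h$. The arrangement remains tame. We note that
\begin{equation}\label{eq:pieces}
\frac{N'}{h}\big(a(h+1)+b\big)\leq\Big(\frac Nh+2\Big)(ah+2b)\leq aN+2ah+\frac{3bN}h.
\end{equation}

We begin with queues. Nesting is a partial order, so by Mirsky's theorem it is enough to bound the size of a set of pairwise nested edges, as in~\cite{HR}. Write the edges as $xy$ with $x<y$, and split such a set into at most $N'/h$ pieces according to the value of $\lfloor (y-x)/h\rfloor$. If $xy$ and $x'y'$ are the outermost and innermost edges of a piece, then the piece is a monotone sequence between the disjoint arcs $[x,x']$ and $[y',y]$. These have total size at most $h+1$. Hence the size of the set is bounded by \eqref{eq:pieces}.

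We turn to pages. Divide $\Z_{N'}$ into the intervals $[ih,(i+1)h)$. Call an edge \emph{short} if its ends lie in the same interval or in cyclically adjacent ones, and \emph{long} otherwise. To a long edge $e$ with ends $0\leq i<j<N'$ assign the point
\[
z(e)=\begin{cases}(i,j)&\text{if }i+j<N',\\ (j-N',i)&\text{if }i+j\geq N'.\end{cases}
\]
The map $z$ is injective, and $z(e)=(x,y)$ satisfies $0\leq x+y<N'$ and $h<y-x<N'-h$.

Crossing edges are sent to comparable points. Indeed, let $e=ij$ and $e'=i'j'$ with $i<i'<j<j'$. If the sums $i+j$ and $i'+j'$ fall under the same case, then $z(e)<z(e')$. Otherwise $i+j<N'\leq i'+j'$, and $z(e')=(j'-N',i')<(i,j)=z(e)$. So the number of pages needed for the long edges is at most the largest size of a chain among their images.

Split such a chain into at most $N'/h$ pieces according to the value of $\lfloor(x+y)/h\rfloor$. If a piece runs from $(x,y)$ to $(x',y')$, then $(x'-x)+(y'-y)\leq h-1$, and therefore
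\[
x\leq x'<y\leq y'<x+N'.
\]
Thus $[x,x']$ and $[y,y']$ reduce modulo $N'$ to disjoint arcs of total size at most $h+1$, and the piece is a monotone sequence between them. The long edges therefore fit in the number of pages given by \eqref{eq:pieces}.

Edges contained in disjoint arcs never cross, so they can share pages. The edges that join the $i$th interval to the next one, for all even $i$, thus fit in $\min\{h,2ah+b\}$ pages, and likewise for odd $i$. Every other short edge joins the two halves of a dyadic interval of length $2^{j+1}$, for some $0\leq j<r$. For each $j$ these edges fit in $\min\{2^j,a2^{j+1}+b\}$ pages. In total the short edges need at most $\min\{3h,\,6ah+(r+2)b\}$ pages. Adding \eqref{eq:pieces} gives \eqref{eq:layout}.
\end{proof}

\section{Longest chains in random matrices}\label{sec:chains}

We now estimate longest chains in three settings: matrices with independent entries, samples from a regular pair, and arbitrary graphs whose vertices have random positions. We use Bernstein's inequality in the following form. If $X$ is binomial and $s>0$, then
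\begin{equation}\label{eq:bernstein}
\max\big\{\P(X>\E X+s),\ \P(X<\E X-s)\big\}\leq\exp\Big(-\frac{s^2}{2\E X+s}\Big).
\end{equation}

\subsection{Independent entries}\label{sec:iid}

Let $0<t\leq1$, and let $\xi_{ij}$, $i,j\geq1$, be independent Bernoulli variables of mean $t$. Write $L_t(u,v)$ for the largest size of a chain in $\{(i,j):\xi_{ij}=1,\ i\leq u,\ j\leq v\}$. Sepp\"al\"ainen~\cite{Sep} showed that $L_t(w,w)/w\to2q(t)$ for fixed $t$. We need estimates that are uniform in $t$. They follow from the stationary version of the model described by Basdevant, Enriquez, Gerin and Gou\'er\'e~\cite{BEGG}, together with an exit point argument like that of Cator and Groeneboom~\cite{CG}. The method of this subsection is not new, and we give the proofs for completeness.

\begin{definition}
A pair $(\alpha,\beta)\in(0,1)^2$ is \emph{$t$-balanced} if $\alpha\beta=t(1-\alpha)(1-\beta)$.
\end{definition}

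The pair $(q(t),q(t))$ is $t$-balanced. Given a $t$-balanced pair, let $A$ and $B$ be the partial sum processes of Bernoulli variables of means $\alpha$ and $\beta$, all independent of each other and of $\xi$. Define $H(i,0)=A(i)$, $H(0,j)=B(j)$, and
\[
H(i,j)=\max\{H(i-1,j),\ H(i,j-1),\ H(i-1,j-1)+\xi_{ij}\}\qquad(i,j\geq1).
\]
Unfolding the recursion gives
\begin{equation}\label{eq:exit}
H(u,v)=\max\Big\{\max_{0\leq i\leq u}\big(A(i)+L^{i,0}\big),\ \max_{0\leq j\leq v}\big(B(j)+L^{0,j}\big)\Big\},
\end{equation}
where $L^{i,j}$ is the largest size of a chain of ones of $\xi$ in $(i,u]\times(j,v]$.

\begin{lemma}\label{lem:stationary}
We have $L_t(u,v)\leq H(u,v)=X+Y$, where $X\sim\Bin(u,\alpha)$ and $Y\sim\Bin(v,\beta)$. The variables $X$ and $Y$ need not be independent.
\end{lemma}

\begin{proof}
The inequality is contained in \eqref{eq:exit}. Let $e$ and $f$ be the increments of $H$ along the bottom and left sides of the unit cell with upper right corner $(i,j)$, and suppose that $e,f\in\{0,1\}$. The increments along the top and right sides are $g-f$ and $g-e$, where $g=\max\{e,f,\xi_{ij}\}$. This rule fixes $(1,0)$ and $(0,1)$, sends $(1,1)$ to $(0,0)$, and sends $(0,0)$ to $(\xi_{ij},\xi_{ij})$. Since $\alpha\beta=t(1-\alpha)(1-\beta)$, it preserves the product of the Bernoulli laws of means $\alpha$ and $\beta$. Adding one cell at a time, we find that the increments along any down-right lattice path from $(0,v)$ to $(u,0)$ are independent with these laws. Take $X=H(u,v)-H(0,v)$ and $Y=B(v)$.
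\end{proof}

\begin{lemma}\label{lem:poisson}
Let $L(\lambda)$ be the largest size of a chain in a homogeneous Poisson process on an axis-parallel rectangle, with $\lambda$ points expected. For $s>0$,
\[
\P\big(L(\lambda)>2\sqrt\lambda+2s\big)\leq2\exp\Big(-\frac{s^2}{2\sqrt\lambda+s}\Big).
\]
\end{lemma}

\begin{proof}
Divide the rectangle into $u\times u$ equal cells. They are occupied independently with probability $t=1-e^{-\lambda/u^2}$, and $uq(t)\leq u\sqrt t\leq\sqrt\lambda$. By Lemma~\ref{lem:stationary} with $\alpha=\beta=q(t)$ and \eqref{eq:bernstein}, the stated bound holds for the longest chain of occupied cells. Almost surely this chain has size $L(\lambda)$ for all large $u$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is an absolute constant $c>0$ such that for all $0<t\leq1$, $0<\eps<1$ and $w\geq1$,
\[
\P\big(L_t(w,w)<2(1-\eps)q(t)w\big)\leq20\exp\big(-c\,\eps^4q(t)w\big).
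\]
\end{lemma}

\begin{proof}
Set $q=q(t)$, $\rho=\sqrt t$, $\gamma=\eps/6$, $s=\gamma^2qw/6$ and $i_0=\lceil\eps w\rceil$. With $\phi(x)=x/(1+x)$, the pair
\[
\alpha'=\phi\big(\rho(1+\gamma)\big),\qquad\beta'=\phi\big(\rho/(1+\gamma)\big)
\]
is $t$-balanced. Since $\phi$ is concave and $\rho\phi'(\rho)\leq q$, we have $\alpha'\leq2q$ and $\alpha'+\beta'\leq2q+\gamma^2q$. Also
\[
\alpha'-q=\frac{\rho\gamma}{(1+\rho)(1+\rho+\rho\gamma)}\geq\frac{\gamma q}3 .
\]
Construct $H$ from $(q,q)$ and $H'$ from $(\alpha',\beta')$ using the same $\xi$, with each increment of $A'$ at least the corresponding increment of $A$. Then $A'(i_0)-A(i_0)$ is binomial with mean at least $2\gamma^2qw=12s$.

The argument below and its mirror image involve ten binomial variables, each of mean at most $2qw$. By \eqref{eq:bernstein}, all of them are within $s$ of their means outside an event of probability $20\exp(-s^2/(5qw))$. We work outside this event. By Lemma~\ref{lem:stationary},
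\[
H(w,w)\geq2qw-2s\qquad\text{and}\qquad H'(w,w)\leq2qw+8s.
\]
For $i\geq i_0$, formula \eqref{eq:exit} for $H'$ gives
\[
A(i)+L^{i,0}\leq H'(w,w)-\big(A'(i_0)-A(i_0)\big)\leq2qw-3s<H(w,w).
\]
The mirror image gives $B(j)+L^{0,j}<H(w,w)$ for $j\geq i_0$. So the maximum in \eqref{eq:exit} for $H(w,w)$ is attained at an index below $i_0$, and
\[
L_t(w,w)\geq H(w,w)-\max\{A(i_0-1),B(i_0-1)\}\geq2qw-\eps qw-3s\geq2(1-\eps)qw.\qedhere
\]
\end{proof}

\subsection{Regular pairs}\label{sec:regular}

For disjoint vertex sets $X$ and $Y$, let $d(X,Y)$ be the number of edges between them divided by $|X||Y|$. The pair $(X,Y)$ is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|\leq\eps$ whenever $X'\subset X$ and $Y'\subset Y$ satisfy $|X'|\geq\eps|X|$ and $|Y'|\geq\eps|Y|$. A sample from such a pair resembles an independent matrix only in windows of bounded size. To pass to long chains we cover them by staircases of rectangles, a device used for nonuniform point sets by Deuschel and Zeitouni~\cite{DZ95} and by Calder, Esedo\=glu and Hero~\cite{CEH}.

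\begin{lemma}\label{lem:regular}
For each $0<\delta<1$ there are an integer $w\geq1$ and a number $\eps>0$ with the following property. Let $(X,Y)$ be $\eps$-regular with $|X|=|Y|=M$ and $d(X,Y)\leq t$, where $0<t\leq1$. Let $(\alpha,\beta)$ be $t$-balanced and let $u,v\leq M/(2w)$. Choose sequences of distinct vertices $x_1,\dots,x_u\in X$ and $y_1,\dots,y_v\in Y$ uniformly and independently, and set $P=\{(i,j):x_iy_j\text{ is an edge}\}$. Then
\[
\P\big(\ell(P)>\alpha u+\beta v+3\delta(u+v+w)\big)\leq e^{-(u+v)/w}.
\]
\end{lemma}

\begin{proof}
Choose $w\geq1/\delta$ so large that $\kappa:=3e^{-\delta^2w/2}$ satisfies $2(w+1)\kappa^\delta\leq e^{-2}$, and set $\eps=2^{-w^2}w^{-2}\kappa/3$. We first suppose that the vertices are sampled with replacement.

Call a rectangle of $u'\times v'$ indices, with $u'+v'\leq w$, \emph{bad} if it contains a chain of $P$ of size greater than $\alpha u'+\beta v'+\delta w$. If the entries were independent with mean $d=d(X,Y)\leq t$, then by Lemma~\ref{lem:stationary} and Hoeffding's inequality this would have probability at most $2e^{-\delta^2w/2}$. To compare with that case, note that regularity gives
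\[
\big|\E\big[(\mathbf 1_{xy\text{ is an edge}}-d)f(x)g(y)\big]\big|\leq\eps
\]
for independent uniform $x\in X$, $y\in Y$ and all $f,g$ with values in $[0,1]$. The probability of a given pattern of zeros and ones in the rectangle is the expectation of a product of at most $w^2$ indicators. Replacing these one at a time by $d$ or $1-d$ changes it by at most $w^2\eps$ in total; this is the usual counting lemma. There are at most $2^{w^2}$ patterns, so a rectangle is bad with probability at most $\kappa$.

Let $D=\lceil(u+v)/w\rceil$. A \emph{staircase} is a coordinatewise nondecreasing sequence of lattice points $(u_l,v_l)$, $0\leq l\leq D$, from $(0,0)$ to $(u,v)$, with $u_l+v_l=\min\{lw,u+v\}$. There are at most $(w+1)^D$ staircases. The $D$ rectangles $(u_{l-1},u_l]\times(v_{l-1},v_l]$ of a staircase involve disjoint sets of samples, and so are bad independently. Hence the probability that some staircase has at least $\delta D$ bad rectangles is at most
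\[
(w+1)^D\,2^D\kappa^{\delta D}\leq e^{-2D}.
\]

Suppose that no staircase does. Given a chain in $P$, take an up-right lattice path from $(0,0)$ to $(u,v)$ that visits $(i-1,j-1)$ and $(i,j)$ for each point $(i,j)$ of the chain. Marking the path every $w$ steps gives a staircase. A point $(i,j)$ of the chain lies in one of its rectangles unless the vertex of the path between $(i-1,j-1)$ and $(i,j)$ is marked, and this happens at most $D$ times. A bad rectangle contains at most $w$ points of the chain. The chain therefore has size at most
\[
\alpha u+\beta v+D\cdot\delta w+\delta D\cdot w+D\leq\alpha u+\beta v+3\delta(u+v+w).
\]

Finally, we condition on the samples being distinct. Since $1-x\geq e^{-2x}$ on $[0,\frac12]$, this event has probability at least $e^{-(u^2+v^2)/M}\geq e^{-(u+v)/(2w)}$. The conditional probability of failure is thus at most $e^{-2D+(u+v)/(2w)}\leq e^{-(u+v)/w}$.
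\end{proof}

\subsection{Comparison principle}\label{sec:comparison}

We next compare the edges of an arbitrary graph with a Poisson process. The reason such a comparison is possible is that a chain uses at most one point from each row and each column. The argument is in the spirit of McDiarmid's comparison of percolation models~\cite{McD}. For unions of many cliques, the corresponding asymptotic statement is the theorem of Kiwi, Loebl and Matou\v sek~\cite{KLM} on common subsequences over large alphabets.

\begin{lemma}\label{lem:rows}
Let $I$ and $J$ be bounded intervals. Let $\nu$ be a finite measure on finite subsets of $I$ such that $\bar\nu(Z):=\int|S\cap Z|\,d\nu(S)$ is a finite measure on $I$. Let $\{(S_i,y_i)\}$ be a Poisson process of intensity $\nu\otimes dy$, with $y\in J$, and set $P=\bigcup_iS_i\times\{y_i\}$. Let $\bar P$ be a Poisson process on $I\times J$ of intensity $\bar\nu\otimes dy$. Then $\ell(P)$ is stochastically dominated by $\ell(\bar P)$.
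\end{lemma}

\begin{proof}
Let $\nu_1$ be the image of $\bar\nu$ under $x\mapsto\{x\}$. For $0\leq s\leq1$ let $P_s$ be built like $P$ from the measure $(1-s)\nu+s\nu_1$. Then $P_0$ and $P_1$ have the laws of $P$ and $\bar P$. Fix $k\geq1$ and let $\Phi(Q)$ be the indicator of $\ell(Q)\geq k$. For a finite intensity, $\E\Phi(P_s)$ is a series over the number of Poisson points. Differentiating it term by term gives the perturbation formula (see~\cite[Chapter 19]{LP})
\[
\frac d{ds}\E\Phi(P_s)=\E\int_J\int\big[\Phi\big(P_s\cup(S\times\{y\})\big)-\Phi(P_s)\big]\,d(\nu_1-\nu)(S)\,dy.
\]
The bracket vanishes if $\ell(P_s)\geq k$. Otherwise, set
\[
Z_y=\{x\in I:\ell(P_s\cup\{(x,y)\})\geq k\}.
\]
A chain contains at most one point of $S\times\{y\}$, so the bracket is the indicator that $S$ meets $Z_y$. The inner integral is then
\[
\int\big(|S\cap Z_y|-\mathbf 1_{S\cap Z_y\neq\varnothing}\big)\,d\nu(S)\geq0.
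\]
Hence $\E\Phi(P_0)\leq\E\Phi(P_1)$.
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $G$ have $m$ edges, and give its vertices independent uniform positions $X_v\in\R/\Z$. Let $I,J\subset\R/\Z$ be disjoint circular intervals of positive lengths $\lambda_1,\lambda_2$ with $\eta:=\lambda_1+\lambda_2\leq\frac12$. Then the largest size of a chain in
\[
P=\{(X_v,X_{v'})\in I\times J: vv'\text{ is an edge}\}
\]
is stochastically dominated by $L\big(2m(1+\eta)^2\lambda_1\lambda_2\big)$. The same is true if the orientation of $J$ is reversed.
\end{proposition}

\begin{proof}
Let $\theta=-\eta^{-1}\log(1-\eta)\leq1+\eta$. For each vertex $v$ take independent Poisson processes $\Pi_v$ on $I$ and $\Pi'_v$ on $J$, both of rate $\theta$. Their union is nonempty with probability $\eta$. We may realize $X_v$ as a uniformly chosen point of the union when it is nonempty, and as a uniform point outside $I\cup J$ otherwise. Then
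\[
P\subset\bigcup_{v'}S_{v'}\times\Pi'_{v'},\qquad\text{where }S_{v'}=\bigcup_{v\sim v'}\Pi_v.
\]
Condition on the processes $\Pi_v$, which are almost surely disjoint, and apply Lemma~\ref{lem:rows} with $\nu=\theta\sum_{v'}\delta_{S_{v'}}$. It shows that $\ell(P)$ is dominated by $\ell(Q)$, where $Q$ is formed by placing above each $x\in\Pi_v$ an independent Poisson process on $J$ of rate $\theta\deg v$.

Now remove the conditioning. By the marking theorem, the columns of $Q$ form a Poisson process of intensity $dx\otimes\nu'$. Here $\nu'=\theta\sum_v\pi_v$, and $\pi_v$ is the law of a Poisson process on $J$ of rate $\theta\deg v$. The measure $\bar\nu'$ is $\theta^2\sum_v\deg v=2m\theta^2$ times Lebesgue measure. Lemma~\ref{lem:rows}, with the coordinates exchanged, shows that $\ell(Q)$ is dominated by $L(2m\theta^2\lambda_1\lambda_2)$. The orientation of $J$ played no role.
\end{proof}

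\section{Asymptotics of book thickness and queue number}\label{sec:proof}

The proof of Theorem~\ref{thm:main} has three parts. Section~\ref{sec:lower} gives the lower bound for random graphs, and Sections~\ref{sec:sparse} and~\ref{sec:dense} give upper bounds for sparse and dense graphs. We combine them at the end of Section~\ref{sec:dense}.

\subsection{Random graphs}\label{sec:lower}

A lower bound must hold for all $n!$ orders at once. This is possible because a matrix with no long chain must be atypical over a two-dimensional region, a familiar feature of lower tails for increasing subsequences~\cite{DZ99}.

\begin{theorem}\label{thm:lower}
Suppose that $np/\log n\to\infty$. With high probability, every order of the vertices of $G(n,p)$ admits $(1-o(1))q(p)n$ pairwise crossing edges and $(1-o(1))q(p)n$ pairwise nested edges.
\end{theorem}

\begin{proof}
Fix $0<\eps<\frac12$ and write $q=q(p)$. Choose $T=T(\eps)$ with $20\exp(-c\eps^4T)\leq\eps^2/6$, where $c$ is the constant in Lemma~\ref{lem:lower}. Set $w=\lceil T/q\rceil$ and $K=\lfloor n/(2w)\rfloor$. Since $qw\leq T+1$ and $q\geq\sqrt p/2$, we have
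\begin{equation}\label{eq:K}
K^2/(n\log n)\to\infty,\qquad 2wK=(1-o(1))n.
\end{equation}

Fix an order, and consider the adjacency matrix between the first $Kw$ vertices and the next $Kw$ vertices. Its entries are independent, and its chains are sets of pairwise crossing edges. Divide it into $K^2$ squares of side $w$, indexed by $\{1,\dots,K\}^2$. Call a square \emph{deficient} if it has no chain of size at least $2(1-\eps)qw$. Squares are deficient independently, each with probability at most $\eps^2/6$. By the Chernoff bound, the probability that at least $\eps^2K^2$ are deficient is at most $(e/6)^{\eps^2K^2}$. By \eqref{eq:K} this is $o(1/n!)$. So with high probability there are fewer than $\eps^2K^2$ deficient squares for every order.

The diagonals $\{(i,i+j):1\leq i\leq K-j\}$ with $0\leq j<\eps K$ are disjoint, and there are at least $\eps K$ of them. One of them therefore contains at most $\eps K$ deficient squares, and hence at least $(1-2\eps)K$ others. Joining the chains in those squares gives a chain of size at least
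\[
(1-2\eps)(1-\eps)\,2qwK\geq(1-3\eps-o(1))\,qn.
\]
If the second group of vertices is listed in reverse, the same argument produces pairwise nested edges. As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Sparse graphs}\label{sec:sparse}

The next result holds for all graphs, and it is asymptotically sharp in the range $m=o(n^2)$.

\begin{theorem}\label{thm:sparse}
Let $G$ have $m\geq2$ edges, and order its vertices uniformly at random. With probability $1-O(1/m)$, the edges can be partitioned into at most
\[
\sqrt{2m}+O\big((m\log m)^{1/3}\big)
\]
pages, and into at most this many queues. The implied constants are absolute.
\end{theorem}

\begin{proof}
We may assume that $m$ is large. We may also discard isolated vertices, so that $n\leq2m$. Generate the order from independent uniform positions $X_v\in[0,1)$. Let $N=m^3$ and put $v$ in the slot $\lfloor NX_v\rfloor$. With probability at least $1-2/m$ the slots are distinct, and we obtain an arrangement that induces the same order.

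Choose $h=2^r$ so that $\eta:=2h/N$ is within a factor of $2$ of $m^{-1/6}(\log m)^{1/3}$, and set
\[
a=\frac{(1+\eta)\sqrt{2m}}N,\qquad s=8\big(\eta\sqrt m\log m\big)^{1/2},\qquad b=2s.
\]
For large $m$ we have $\eta\leq\frac12$ and $s\leq\eta\sqrt m$. Let $I$ and $J$ be disjoint arcs with $|I|+|J|\leq2h$, and put $\lambda=2m(1+\eta)^2|I||J|/N^2$. The inequality of arithmetic and geometric means gives
\[
2\sqrt\lambda\leq a(|I|+|J|)\leq3\eta\sqrt m.
\]
Apply Proposition~\ref{prop:comparison} and Lemma~\ref{lem:poisson} to the corresponding circular intervals, once for each orientation. The probability that the slots are distinct and $\mu(I,J)>a(|I|+|J|)+b$ is at most
\[
4\exp\Big(-\frac{s^2}{4\eta\sqrt m}\Big)=4m^{-16}.
\]
There are at most $N^4=m^{12}$ pairs of arcs. Hence the arrangement is $(a,b,h)$-tame with probability $1-O(1/m)$.

We now apply Proposition~\ref{prop:layout}. The first term of \eqref{eq:layout} is $\sqrt{2m}+O(\eta\sqrt m)$. The remaining terms are $O(\eta\sqrt m+b/\eta+b\log m)$. All of these errors are $O((m\log m)^{1/3})$.
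\end{proof}

\subsection{Dense graphs}\label{sec:dense}

We use Szemer\'edi's regularity lemma~\cite{Sz} in the following form. For all $\eps>0$ and $k_1\geq1$ there is $k_0$ such that every graph with $n\geq k_0$ vertices has a vertex partition $V_0,V_1,\dots,V_k$ with $k_1\leq k\leq k_0$, $|V_0|\leq\eps n$ and $|V_1|=\dots=|V_k|$, in which all but at most $\eps k^2$ of the pairs $(V_c,V_{c'})$, $1\leq c<c'\leq k$, are $\eps$-regular. The separation of scales in the proof below is an elementary instance of reiterated homogenization~\cite{BLP}.

\begin{theorem}\label{thm:dense}
For each $\zeta>0$ there is $n_0$ such that every graph $G$ with $n\geq n_0$ vertices and $m$ edges satisfies
\[
\max\{\bt(G),\qn(G)\}\leq\Lambda(n,m)+\zeta n.
\]
\end{theorem}

\begin{proof}
Let $0<\delta\leq\frac18$ and $p=2m/n^2$. Throughout, $n$ is large in terms of $\delta$ alone.

\emph{Step 1: the classes.} Take $w$ and $\eps$ from Lemma~\ref{lem:regular}. Decreasing $\eps$ if necessary, we assume that $\eps\leq\delta$. Apply the regularity lemma with $\eps/2$ and $k_1=\lceil1/\delta\rceil$, and set
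\[
K=\lceil\delta^{-2}\rceil,\qquad R=2wK(k_0+1).
\]
Move fewer than $KR^K$ vertices from each class to $V_0$, so that the common size $M$ of $V_1,\dots,V_k$ is a multiple of $KR^K$. For large $n$ we then have $|V_0|\leq\delta n$, and the pairs that were $\eps/2$-regular are now $\eps$-regular. The edges at a single vertex form both a page and a queue. So the edges meeting $V_0$ cost at most $\delta n$ pages or queues, and it remains to arrange the other $N=kM$ vertices.

For $1\leq c,c'\leq k$, let $t_{cc'}=\max\{d(V_c,V_{c'}),\delta\}$ if $c\neq c'$ and the pair is $\eps$-regular, and let $t_{cc'}=1$ otherwise. Define
\[
t_c=\frac1k\sum_{c'}t_{cc'},\qquad\bar t=\frac1k\sum_ct_c,\qquad\bar q=q(\bar t\,)\leq\tfrac12.
\]
Since $N\geq(1-\delta)n$, we have $\bar t\leq2m/N^2+\delta+2\eps+1/k\leq p+7\delta$. The function $q$ is increasing and concave with $q(0)=0$, and $q(t)\leq\sqrt t$. Therefore
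\begin{equation}\label{eq:qbar}
\bar q\leq q(p)+\sqrt{7\delta}.
\end{equation}

\emph{Step 2: the slopes.} For $0<\alpha<1$ and $0<t\leq1$, the unique $\beta$ for which $(\alpha,\beta)$ is $t$-balanced is
\[
F_t(\alpha)=\frac{t(1-\alpha)}{\alpha+t(1-\alpha)}.
\]
This is a concave function of $t$. By the symmetry of the balance condition, $F_t(F_t(\alpha))=\alpha$. Define
\[
\alpha_c=F_{t_c}(\bar q),\qquad\beta_{cc'}=F_{t_{cc'}}(\alpha_c).
\]
Then $(\alpha_c,\beta_{cc'})$ is $t_{cc'}$-balanced, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\frac1k\sum_{c'}\beta_{cc'}\leq F_{t_c}(\alpha_c)=\bar q\quad\text{for every }c,
\qquad\frac1k\sum_c\alpha_c\leq F_{\bar t}(\bar q)=\bar q.
\end{equation}

\emph{Step 3: the arrangement.} Divide $\Z_N$ into $K$ \emph{sectors} of $\sigma=N/K$ consecutive slots. For $1\leq i\leq K$, divide the $i$th sector into $kR^i$ \emph{blocks} of $M/(KR^i)$ consecutive slots, and give the blocks the types $1,2,\dots,k,1,2,\dots$ in turn. Let $\tau(x)$ be the type of the block containing $x$. In the $i$th sector $\tau$ has period $\sigma/R^i$. Consequently, for any arc $I$ in that sector and any $g:\{1,\dots,k\}\to[0,1]$,
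\begin{equation}\label{eq:average}
\sum_{x\in I}g(\tau(x))\leq\frac{|I|}k\sum_cg(c)+\frac\sigma{R^i}.
\end{equation}
There are exactly $M$ slots of each type. Assign the vertices of $V_c$ to the slots of type $c$ by a uniformly random bijection, independently for each $c$.

We claim that with high probability
\begin{equation}\label{eq:blocks}
\mu(I,J)\leq(\alpha_c+3\delta)|I|+(\beta_{cc'}+3\delta)|J|+\sqrt N
\end{equation}
for all $c,c'$ and all disjoint arcs $I$ and $J$ contained in blocks of types $c$ and $c'$, respectively. If $t_{cc'}=1$, then $\alpha_c+\beta_{cc'}=1$ and \eqref{eq:blocks} follows from \eqref{eq:trivial}. It also follows from \eqref{eq:trivial} if $|I|+|J|\leq\sqrt N$. In the remaining cases $c\neq c'$, the pair $(V_c,V_{c'})$ is $\eps$-regular, and $|I|,|J|\leq M/(KR)\leq M/(2w)$. Since $3\delta w\leq\sqrt N$, Lemma~\ref{lem:regular}, applied to both orientations of $J$, shows that \eqref{eq:blocks} fails with probability at most $2e^{-\sqrt N/w}$. There are at most $N^4$ pairs of arcs, so the claim follows. Fix an arrangement for which \eqref{eq:blocks} holds.

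\emph{Step 4: two sectors.} Let $I$ and $J$ be arcs in the $i$th and $j$th sectors, where $i<j$, and consider a monotone sequence of edges between them. Split it into at most $kR^i$ pieces according to the block that contains the end in $I$. Let $I_l\subset I$ and $J_l\subset J$ be the arcs spanned by the $l$th piece. By strict monotonicity the $I_l$ are pairwise disjoint, and so are the $J_l$.

Suppose that $I_l$ lies in a block of type $c$. Split the $l$th piece again, into at most $kR^j$ parts, according to the block that contains the end in $J$. These parts also span pairwise disjoint arcs. Applying \eqref{eq:blocks} to each part, and then \eqref{eq:average} and the first inequality in \eqref{eq:jensen}, we bound the size of the piece by
\begin{align*}
&(\alpha_c+3\delta)|I_l|+\sum_{y\in J_l}\big(\beta_{c\,\tau(y)}+3\delta\big)+kR^j\sqrt N\\
&\qquad\leq\sum_{x\in I_l}\big(\alpha_{\tau(x)}+3\delta\big)+(\bar q+3\delta)|J_l|+\frac\sigma{R^j}+kR^j\sqrt N.
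\end{align*}
We now sum over $l$, and use \eqref{eq:average} and the second inequality in \eqref{eq:jensen}. This yields
\begin{align}
\mu(I,J)&\leq(\bar q+3\delta)(|I|+|J|)+\frac\sigma{R^i}+kR^i\,\frac\sigma{R^j}+k^2R^{2K}\sqrt N\notag\\
&\leq(\bar q+3\delta)(|I|+|J|)+\frac\sigma K.\label{eq:sectors}
\end{align}
The last step holds for large $n$ because $i\geq1$, $j\geq i+1$ and $(k+1)/R\leq1/(2K)$. By the symmetry of $\mu$, the bound \eqref{eq:sectors} holds for arcs in any two different sectors.

\emph{Step 5: arbitrary arcs.} Let $I$ and $J$ be any disjoint arcs, and take a monotone sequence of edges between them. Each of $I$ and $J$ covers at most two sectors only partially. Discard the edges whose end in $I$, or whose end in $J$, lies in a sector partially covered by that arc. At most $4\sigma$ edges are lost. The remaining edges run between two disjoint unions of whole sectors. By monotonicity they split into at most $K$ pieces, each joining one sector to another, and these pieces span pairwise disjoint arcs. By \eqref{eq:sectors},
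\[
\mu(I,J)\leq(\bar q+3\delta)(|I|+|J|)+5\sigma.
\]
The arrangement is therefore $(\bar q+3\delta,5\sigma,h)$-tame for every $h$. Choose a power of two $h\in(\delta N/2,\delta N]$. Since $\sigma\leq\delta^2N$, Proposition~\ref{prop:layout} gives layouts with at most $(\bar q+44\delta)N$ pages or queues. Restoring $V_0$ and using \eqref{eq:qbar}, we obtain
\[
\max\{\bt(G),\qn(G)\}\leq\Lambda(n,m)+\big(\sqrt{7\delta}+45\delta\big)n.
\]
It remains to take $\delta$ small in terms of $\zeta$.
\end{proof}

We can now prove the two main results.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:random}]
Fix $0<\zeta<1$, and let $G$ have $n$ vertices and $m$ edges. If $\sqrt{2m}\leq\zeta n$, then $\sqrt{2m}\leq(1+\zeta)\Lambda(n,m)$ and we apply Theorem~\ref{thm:sparse}. Otherwise $\Lambda(n,m)\geq\zeta n/2$, and we apply Theorem~\ref{thm:dense} with $\zeta^2$ in place of $\zeta$, noting that $n\geq\sqrt{2m}$. In both cases
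\[
\max\{\bt(G),\qn(G)\}\leq(1+2\zeta)\Lambda(n,m)
\]
once $m$ is large in terms of $\zeta$. This is the upper bound in Theorem~\ref{thm:main}.

If $np/\log n\to\infty$, then with high probability $G(n,p)$ has $(1+o(1))pn^2/2$ edges. The upper bound just proved and Theorem~\ref{thm:lower} give the first assertion of Theorem~\ref{thm:random}. For the second, let $m/(n\log n)\to\infty$ and set $p=(1-m^{-1/4})m/\binom n2$. By Chebyshev's inequality, $G(n,p)$ has at most $m$ edges with high probability. Adding random edges then makes it a uniformly random graph with $m$ edges. Neither parameter decreases when edges are added, and $q(p)n=(1+o(1))\Lambda(n,m)$. The second assertion follows.

This also proves the lower bound in Theorem~\ref{thm:main} when $n\leq\lceil m^{2/3}\rceil$. For larger $n$, take a graph with $n'=\lceil m^{2/3}\rceil$ vertices and $m$ edges for which both parameters are $(1+o(1))\Lambda(n',m)$, and add isolated vertices. Since $\Lambda(n',m)=(1+o(1))\sqrt{2m}$ and $\sqrt{2m}\geq\Lambda(n,m)$, the lower bound holds in this case too.
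\end{proof}

We close the section with an application in which the order cannot be chosen. Let $\Gamma_m$ be the intersection graph of the chords of a uniformly random perfect matching of $2m$ points on a circle. This random circle graph was studied by Acan~\cite{Acan}. Its clique number is $(1+o(1))\sqrt{2m}$ with high probability, by a result of Chen, Deng, Du, Stanley and Yan~\cite[Remark 5.6]{CDDSY} that rests on work of Baik and Rains~\cite{BR}.

\begin{theorem}[Coloring random circle graphs]\label{thm:circle}
With high probability, the chromatic number of $\Gamma_m$ is $(1+o(1))\sqrt{2m}$.
\end{theorem}

\begin{proof}
Let $G$ consist of $m$ disjoint edges. Placing its vertices on a circle in uniformly random order produces $\Gamma_m$, and a partition into pages is a proper coloring of $\Gamma_m$. Theorem~\ref{thm:sparse} gives the upper bound, and the clique number gives the lower bound.
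\end{proof}

\section{Examples and computation}\label{sec:examples}

Table~\ref{tab:values} lists the limit of $\bt(G(n,p))/n$ for several values of $p$. By Theorem~\ref{thm:main}, this is also the largest possible limit for graphs of density $p$. The edge-counting bound of~\cite{BK} is sharp only at $p=1$. The upper bound $\sqrt{2m}$ from Theorem~\ref{thm:sparse} is sharp only in the limit $p\to0$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccc}
density $p$ & $1/100$ & $1/9$ & $1/4$ & $1/2$ & $1$\\ \hline
edge-counting lower bound $p/2$ & $1/200$ & $1/18$ & $1/8$ & $1/4$ & $1/2$\\
true value $q(p)$ & $1/11$ & $1/4$ & $1/3$ & $\sqrt2-1$ & $1/2$\\
upper bound $\sqrt p$ from Theorem~\ref{thm:sparse} & $1/10$ & $1/3$ & $1/2$ & $1/\sqrt2$ & $1$
\end{tabular}
\caption{Asymptotic number of pages per vertex.}\label{tab:values}
\end{table}

The layouts in Theorem~\ref{thm:sparse} are easy to compute. After the vertices are shuffled, the edges are divided into the groups used in Proposition~\ref{prop:layout}, and in each group we need the length of the longest chain ending at each point. To find it, sort the points by increasing $x$, break ties by decreasing $y$, and apply patience sorting to the $y$-coordinates. The total cost is $O(n+m\log m)$ operations. The construction in Theorem~\ref{thm:dense} relies on the regularity lemma, so its rate of convergence is extremely slow. We do not know whether a uniformly random order attains $(1+o(1))\Lambda(n,m)$ for every dense graph.

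\end{document}
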